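\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ms}{(X,\sfd,\mm)}
\newcommand{\cd}{\mathrm{CD}(0,\infty)}
\newcommand{\rcd}{\mathrm{RCD}(0,\infty)}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\newcommand{\Lipbs}{\Lip_{\mathrm{bs}}}

\title[The isoperimetric inequality with volume entropy]{A short proof of the sharp and rigid isoperimetric inequality with volume entropy}
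\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.-X. Han proved that the Cheeger constant of a $\cd$ space equals its volume entropy, and that an $\rcd$ space in which this constant is positive and attained splits off an exponentially weighted line. We give a simpler proof of both statements under the same hypotheses. Rigidity is deduced from first-order calculus and standard heat flow estimates: large times produce the linear coordinate, and small times produce the Pythagorean identity. The argument needs no transport maps, Hessians or flows of vector fields, and quotes no splitting theorem.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of Han's \emph{sharp dimension-free isoperimetric inequality} and of its \emph{rigidity} \cite{Han}.

Throughout, $(X,\sfd)$ is a complete separable metric space and $\mm$ is a locally finite Borel measure with full support. We fix $o\in X$ and write $B_r=B_r(o)$, $\sfd_x=\sfd(x,\cdot)$ and $\Omega^s=\{x:\sfd(x,\Omega)<s\}$. The \emph{Minkowski content} of a set of finite measure and the \emph{Cheeger constant} of $X$ are
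\[
\mm^+(\Omega):=\liminf_{s\downarrow0}\frac{\mm(\Omega^s)-\mm(\Omega)}{s},
\qquad
\mu_X:=\inf_{0<\mm(\Omega)<\infty}\frac{\mm^+(\Omega)}{\mm(\Omega)}.
\]

Under non-negative Ricci curvature and a finite dimension bound, the sharp isoperimetric constant is determined by the asymptotic volume ratio. See Brendle \cite{Brendle} and Balogh--Krist\'aly \cite{BK} for the inequality, and Cavalletti--Manini \cite{CM} for its equality case in metric measure spaces. Han found that, with no dimension bound, the relevant quantity is the exponential growth rate of the volume. A version of his inequality for Finsler manifolds is due to Cheng--Feng--Liu \cite{CFL}.

\begin{definition}[Lott--Villani \cite{LV}, Sturm \cite{Sturm}]
Put $\Ent_\mm(\mu)=\int\rho\ln\rho\dd\mm$ if $\mu=\rho\mm$, and $\Ent_\mm(\mu)=+\infty$ otherwise. The space $\ms$ is $\cd$ if any two measures $\mu_0,\mu_1$ in the Wasserstein space $(\mathcal P_2(X),W_2)$ are joined by a geodesic along which
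\[
\Ent_\mm(\mu_t)\le(1-t)\Ent_\mm(\mu_0)+t\Ent_\mm(\mu_1),\qquad t\in[0,1].
\]
It is $\rcd$ if, in addition, $W^{1,2}(X)$ is a Hilbert space \cite{AGS-M,AGMR}.
\end{definition}

\begin{definition}[Volume entropy]
The volume entropy of $\ms$ is
\[
h:=\lim_{R\to\infty}\frac{\ln\mm(B_R)}{R},
\]
whenever the limit exists.
\end{definition}

The following two theorems are the main results of \cite{Han}.

\begin{theorem}[Sharp isoperimetric inequality]\label{th:A}
Let $\ms$ be a $\cd$ space. Then $h$ exists, and every measurable $\Omega\subset X$ of finite measure satisfies
\begin{equation}\label{eq:iso}
\mm^+(\Omega)\ge h\,\mm(\Omega).
\end{equation}
The constant is optimal in each such space, that is, $\mu_X=h$.
\end{theorem}

\begin{theorem}[Rigidity theorem]\label{th:B}
Let $\ms$ be an $\rcd$ space with $h>0$. Suppose that a measurable set $\Omega$ with $0<\mm(\Omega)<\infty$ gives equality in \eqref{eq:iso} or, equivalently, attains $\mu_X$. Then there is an $\rcd$ space $(Y,\sfd_Y,\mm_Y)$ of finite measure such that
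\[
\ms\cong\big(\R,|\cdot|,e^{hs}\dd s\big)\times(Y,\sfd_Y,\mm_Y),
\]
with the $L^2$-product distance and the product measure. In these coordinates $\Omega=(-\infty,c]\times Y$ up to a negligible set, where $\mm_Y(Y)e^{hc}=h\,\mm(\Omega)$.
\end{theorem}

For Theorem \ref{th:A} we keep the idea of \cite{BK,Han}, which is to apply the Brunn--Minkowski inequality to $\Omega$ and a large ball. We only change the order of the limits. The resulting bound $\mm(\Omega^s)\ge e^{hs}\mm(\Omega)$ passes to unbounded sets by monotone convergence and contains the existence of $h$, so no relaxation of the perimeter is needed.

The main simplification concerns Theorem \ref{th:B}. The proof in \cite{Han}, which is the only one known to us, builds a Wasserstein ray with its optimal maps and shows that a Kantorovich potential has zero Hessian in the sense of \cite{G-N}. It then takes the regular Lagrangian flow \cite{AT} of the potential and appeals to the splitting arguments of Gigli \cite{G-S} and Gigli--Ketterer--Kuwada--Ohta \cite{GKKO}. Finally, it identifies $\Omega$ by disintegration, a one-dimensional rigidity result and tensorization of gradients. The related splitting theorems for equality in the Bakry--\'Emery estimate \cite{ABS,Han2} also rest on flows of vector fields.

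We replace all of this by three observations.
\begin{enumerate}
\item[(i)] By \eqref{eq:iso}, heat escapes to infinity with speed at least $h$. In the equality case this yields a function $\phi$ with $|\nabla\phi|=1$ and $\Delta\phi=h$.
\item[(ii)] Such a function gives equality in the reverse Poincar\'e inequality for the heat flow. Polarizing and letting $t\to0$, we get $\nabla\phi\cdot\nabla(\sfd_x^2/2)=\phi-\phi(x)$.
\item[(iii)] This identity implies that $\big(\sfd(x,y)^2-|\phi(x)-\phi(y)|^2\big)^{1/2}$ is a pseudo-distance. The factor $Y$ is the associated quotient.
\end{enumerate}
The results quoted for Theorem \ref{th:B} are stated in Section \ref{ss:tools}. They hold on every $\rcd$ space, and none of them concerns an equality case.

Several of the ideas have earlier sources. That the heat flow preserves equality in \eqref{eq:iso} is the first step of Han's proof. The estimate in (i) adapts the inequality of Guivarc'h and Kaimanovich between entropy, drift and volume growth; see \cite{Kai,Led}. The polarization in (ii) is modelled on Gigli's linearization of the Bakry--\'Emery estimate at a Busemann function \cite{G-S}, and the limit $t\to0$ is a form of Varadhan's formula \cite{Var,AH}, which we prove in the case needed. Carron--Tewodrose \cite{CT} earlier derived metric rigidity from the heat kernel, assuming it to be exactly Euclidean. The verification that $Y$ is $\rcd$ follows the usual argument, as in \cite{G-S}.

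Section \ref{s:iso} contains the proof of Theorem \ref{th:A}, and Section \ref{s:rig} that of Theorem \ref{th:B}.

\section{Sharp Isoperimetric Inequalities}\label{s:iso}

We use the standard fact that a $W_2$-geodesic $(\mu_t)$ consists of the time marginals of a probability measure on geodesics of $X$, whose endpoints are optimally coupled \cite[Theorem 2.10]{AG}.

\begin{theorem}[Growth of neighbourhoods]\label{th:growth}
In a $\cd$ space, balls have finite measure, $h$ exists and is finite, and
\begin{equation}\label{eq:growth}
\mm(\Omega^s)\ge e^{hs}\,\mm(\Omega)
\end{equation}
for all measurable $\Omega$ and all $s>0$. In particular, \eqref{eq:iso} holds.
\end{theorem}

\begin{proof}
Let $A\subset B_r$ and $B\subset B_R$ have finite positive measure, let $R>s$, and put $t=s/(r+R)$. Join the normalized restrictions of $\mm$ to $A$ and $B$ by a geodesic given by the $\cd$ condition. Then $\mu_t$ is concentrated on $A^s$, so by Jensen's inequality
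\[
\ln\mm(A^s)\ge-\Ent_\mm(\mu_t)\ge\Big(1-\frac s{r+R}\Big)\ln\mm(A)+\frac s{r+R}\ln\mm(B).
\]
As $\mm$ is $\sigma$-finite, the inequality between the outer terms extends to $B=B_R$. Define $h$ for the moment as an upper limit. Letting $R\to\infty$, we obtain $\mm(A^s)\ge e^{hs}\mm(A)$.

If $A$ is a small ball and $s$ is small, then $\mm(A^s)<\infty$. Hence $\mm(B_R)$ and $h$ are finite. The choice $A=\Omega\cap B_r$ with $r\to\infty$ gives \eqref{eq:growth}. The choice $A=B_1$ gives $\mm(B_{1+s})\ge e^{hs}\mm(B_1)$, so the upper limit is a limit.
\end{proof}

The reverse bound is the classical one of Brooks \cite{Brooks}.

\begin{theorem}[Sharpness]
In a $\cd$ space, $\mu_X\le h$.
\end{theorem}

\begin{proof}
The function $V(r)=\mm(B_r)$ is non-decreasing and $(B_r)^s\subset B_{r+s}$. Thus $\mu_XV(r)\le\mm^+(B_r)\le V'(r)$ for a.e.\ $r$, and
\[
\mu_X(R-1)\le\int_1^R(\ln V)'\dd r\le\ln V(R)-\ln V(1).
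\]
Divide by $R$ and let $R\to\infty$.
\end{proof}

This proves Theorem \ref{th:A}.

\section{Rigidity}\label{s:rig}

In this section $\ms$ is an $\rcd$ space. Integrals are taken over $X$ with respect to $\mm$ unless indicated otherwise, and relations between gradients hold $\mm$-a.e. We first collect the tools, then prove a splitting criterion, and finally verify it in the equality case.

\subsection{Calculus and heat flow}\label{ss:tools}

Let $\Lipbs(X)$ be the space of Lipschitz functions with bounded support, and let $\lip f$ denote the local Lipschitz constant. A function $f$ belongs to $W^{1,2}(X)$ if it is the $L^2$-limit of functions $f_n\in\Lipbs(X)$ with $\lip f_n$ bounded in $L^2$. Its minimal weak gradient $|\nabla f|$ lies below every weak limit of such $\lip f_n$, and is their strong limit for some sequence, which we call \emph{optimal} \cite[\S4]{AGS-C}. By locality, $|\nabla f|$ is also defined when $f$ is Lipschitz on bounded sets, and then $|\nabla f|\le\lip f$. The polarization $\nabla f\cdot\nabla g$ of $|\nabla f|^2$ is bilinear and obeys the Cauchy--Schwarz inequality and the chain and Leibniz rules \cite{AGS-M,AGMR}.

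We use two approximations. First, let $\cA$ be the space of bounded Lipschitz functions with $\int(|f|+|\nabla f|)<\infty$, and put $\eta_R=(1-\sfd_o/R)^+$. For $f\in\cA$, the functions $\eta_Rf$ converge to $f$ in this norm and in $W^{1,2}$. So $\cA\subset W^{1,2}(X)$, and $\Lipbs(X)$ is dense in $\cA$. Second, if $u$ is Lipschitz on bounded sets and $|\nabla u|\le L$ with $L>0$, its \emph{truncation} $u_n$ is the median of $u$ and $\pm L(n-\sfd_o)^+$. It lies in $\Lipbs(X)$, satisfies $|u_n|\le|u|$ and $|\nabla u_n|\le L$, and equals $u$ on any given ball for large $n$.

The following facts are standard.

\smallskip
\noindent\textbf{(A) Sobolev-to-Lipschitz property.} If $u$ is Lipschitz on bounded sets and $|\nabla u|\le L$, then $u$ is $L$-Lipschitz. This is \cite[Theorem 6.2]{AGS-M} and \cite[\S7]{AGMR}, applied to the truncations.

\smallskip
\noindent\textbf{(B) Compactness.} Let $(u_n)$ be bounded at one point and equi-Lipschitz on each ball. By separability, a subsequence converges pointwise to some $u$. Along it,
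\[
\int_E\nabla u_n\cdot\nabla v\to\int_E\nabla u\cdot\nabla v,
\qquad
\int_E|\nabla u|^2\le\liminf_n\int_E|\nabla u_n|^2
\]
for bounded Borel $E$ and Lipschitz $v$. Indeed, after multiplication by a cut-off function the subsequence converges in $L^2$ and is bounded in the Hilbert space $W^{1,2}$, so it converges weakly there.

\smallskip
\noindent\textbf{(C) Heat flow} (\cite[\S6]{AGS-M}, \cite[\S7]{AGMR}). Let $(H_t)$ be the symmetric Markov semigroup of the form $\int\nabla f\cdot\nabla g$, so that
\begin{equation}\label{eq:heat}
\int f\,(H_tu-u)=\int u\,(H_tf-f)=-\int_0^t\!\!\int\nabla u\cdot\nabla H_sf\dd\mm\dd s,
\qquad u,f\in W^{1,2}.
\end{equation}
It preserves integrals. It is defined at every point $x$ by integration against a measure in $\mathcal P_2(X)$, which is absolutely continuous for $t>0$ and tends to the Dirac mass at $x$ as $t\to0$. For $t>0$, $H_t$ maps bounded functions to Lipschitz functions, and $\Lip(H_tu)\le\Lip(u)$ for every Lipschitz $u$.

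\smallskip
\noindent\textbf{(D) Heat flow estimates.} For $t>0$,
\begin{align}
&|\nabla H_tf|\le H_t|\nabla f|,&& f\in W^{1,2},\label{eq:BE}\\
&2t|\nabla H_tu|^2\le H_t(u^2)-(H_tu)^2\le2t\Lip(u)^2,&& u\text{ Lipschitz},\label{eq:P}\\
&(H_tf(x))^p\le H_t(f^p)(y)\,\exp\frac{p\,\sfd(x,y)^2}{4(p-1)t},&& 0\le f\in L^\infty,\ p>1.\label{eq:W}
\end{align}
The Bakry--\'Emery estimate \eqref{eq:BE} is \cite[Corollary 3.5]{Sav}; it implies $H_t\cA\subset\cA$. The other two are known consequences of it. The local Poincar\'e inequalities \eqref{eq:P} are in \cite[Corollary 2.3]{AGS-B} for $u\in W^{1,2}$, and extend to all Lipschitz $u$ by truncation and (B). Wang's Harnack inequality \eqref{eq:W}, from \cite{Wang}, holds for all $x,y\in X$ by \cite[Theorem 3.1]{Li}.

We also need the Davies--Gaffney bound \cite{Davies}, which does not depend on curvature: if $A$ and $B$ have finite measure and lie at distance at least $D>0$, then
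\begin{equation}\label{eq:DG}
\int_BH_t\chi_A\le\sqrt{\mm(A)\mm(B)}\;e^{-D^2/4t}.
\end{equation}
To see this, put $g_s=H_s\chi_A$, $a=D/2t$ and $w=a\min\{\sfd(\cdot,A),D\}$. Then
\[
\frac{\mathrm d}{\mathrm ds}\int e^{2w}g_s^2=-2\int e^{2w}\big(|\nabla g_s|^2+2g_s\nabla w\cdot\nabla g_s\big)\le2a^2\int e^{2w}g_s^2 .
\]
Hence $\int_Bg_t^2\le e^{2a^2t-2aD}\mm(A)$, and \eqref{eq:DG} follows by Cauchy--Schwarz.

The Harnack inequality enters only through the next lemma, a form of Hamilton's gradient estimate \cite{Ham}.

\begin{lemma}\label{lem:r}
If $0\le f\le1$ and $\int f>0$, then $H_tf>0$ everywhere and $\sqrt{-4t\ln H_tf}$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
Since $H_tf\not\equiv0$ and $f^p\le f$, \eqref{eq:W} gives positivity. For $r=\sqrt{-4t\ln H_tf}$ it also gives $r(y)^2\le p\,r(x)^2+\frac p{p-1}\sfd(x,y)^2$. The infimum of the right side over $p>1$ is $(r(x)+\sfd(x,y))^2$.
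\end{proof}

\begin{lemma}\label{lem:orth}
If $u,v$ are $1$-Lipschitz and $\nabla u\cdot\nabla v=0$, then
\[
|u(x)-u(y)|^2+|v(x)-v(y)|^2\le\sfd(x,y)^2\qquad\text{for all }x,y\in X.
\]
\end{lemma}

\begin{proof}
By (A), $u\cos\theta+v\sin\theta$ is $1$-Lipschitz for every $\theta$. Optimize in $\theta$.
\end{proof}

\subsection{A splitting criterion}

\begin{proposition}\label{prop:split}
Let $k\in\R$, and let $\phi$ be a $1$-Lipschitz function such that
\begin{equation}\label{eq:phi}
|\nabla\phi|=1,\qquad\int\nabla\phi\cdot\nabla v=-k\int v\quad\text{for all }v\in\cA.
\end{equation}
Then there are an $\rcd$ space $(Y,\sfd_Y,\mm_Y)$ and a map $\pi:X\to Y$ such that $(\phi,\pi)$ is a measure-preserving isometry of $X$ onto $(\R,|\cdot|,e^{ks}\dd s)\times(Y,\sfd_Y,\mm_Y)$. Moreover,
\begin{equation}\label{eq:G}
\nabla\phi\cdot\nabla(G\circ\pi)=0\qquad\text{for every Lipschitz }G:Y\to\R.
\end{equation}
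\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{For $f\in\Lipbs(X)$ and $t>0$,}
\begin{equation}\label{eq:comm}
2t\,\nabla\phi\cdot\nabla H_tf=H_t(\phi f)-(\phi+kt)H_tf.
\end{equation}

Apply \eqref{eq:heat} to the truncations of $\phi$. Since $\int|\nabla H_sf|\le\int|\nabla f|$, dominated convergence and \eqref{eq:phi} give
\[
\int f\,(H_t\phi-\phi)=-\int_0^t\!\!\int\nabla\phi\cdot\nabla H_sf\dd\mm\dd s=kt\int f.
\]
As $f$ is arbitrary, $H_t\phi=\phi+kt$, and so $|\nabla H_t\phi|=1$. By \eqref{eq:P}, the quadratic expression
\[
Q(u)=H_t(u^2)-(H_tu)^2-2t|\nabla H_tu|^2
\]
is non-negative for all Lipschitz $u$ and vanishes for $u=\phi$. The coefficient of $\epsilon$ in $Q(\phi+\epsilon f)$ must therefore vanish. This is \eqref{eq:comm}.

\medskip
\textbf{Step 2.} \emph{For every $x\in X$,}
\begin{equation}\label{eq:key}
\nabla\phi\cdot\nabla(\sfd_x^2/2)=\phi-\phi(x).
\end{equation}

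Fix $\epsilon>0$, and put $f=(1-\sfd_x/\epsilon)^+$ and $r_t=\sqrt{-4t\ln H_tf}$. Since $|\phi-\phi(x)|\le\epsilon$ where $f>0$, we have $|H_t(\phi f)/H_tf-\phi(x)|\le\epsilon$. Dividing \eqref{eq:comm} by $H_tf$, we get
\begin{equation}\label{eq:approx}
\big|\nabla\phi\cdot\nabla(r_t^2/2)-(\phi-\phi(x))\big|\le\epsilon+|k|t.
\end{equation}
The functions $r_t$ are $1$-Lipschitz by Lemma \ref{lem:r}, and $r_t(x)\to0$ as $t\to0$ because $H_tf(x)\to1$. Along some sequence $t\to0$ they therefore converge pointwise to a $1$-Lipschitz function $\ell_\epsilon$ with $0\le\ell_\epsilon\le\sfd_x$.

For a lower bound, let $\sfd(x,y)>2\epsilon$, $A=B_\epsilon(x)$ and $B=B_\epsilon(y)$. As $r_t\le r_t(y)+\epsilon$ on $B$ and $f\le\chi_A$, \eqref{eq:DG} yields
\[
\mm(B)\,e^{-(r_t(y)+\epsilon)^2/4t}\le\int_BH_tf\le\sqrt{\mm(A)\mm(B)}\;e^{-(\sfd(x,y)-2\epsilon)^2/4t}.
\]
Taking logarithms and letting $t\to0$, we find $\sfd_x-3\epsilon\le\ell_\epsilon\le\sfd_x$ on $X$. By (B) we may pass to the limit in \eqref{eq:approx}, first as $t\to0$ and then as $\epsilon\to0$. This proves \eqref{eq:key}.

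\medskip
\textbf{Step 3.} \emph{The distance splits.}

Define
\[
\delta(x,y)=\delta_x(y):=\sqrt{\sfd(x,y)^2-|\phi(x)-\phi(y)|^2}.
\]
From \eqref{eq:key} and $|\nabla\phi|=1$ we compute
\[
\nabla\phi\cdot\nabla(\delta_x^2/2)=0,
\qquad
|\nabla(\delta_x^2/2)|^2=|\nabla(\sfd_x^2/2)|^2-(\phi-\phi(x))^2\le\delta_x^2.
\]
So the gradient of $\sqrt{\delta_x^2+\epsilon}$ has norm at most $1$ and is orthogonal to $\nabla\phi$. By (A) and (B), the limit $\delta_x$ is $1$-Lipschitz and $\nabla\phi\cdot\nabla\delta_x=0$. Lemma \ref{lem:orth}, applied to $\delta_x$ and $\phi$, now reads
\[
|\delta(x,y)-\delta(x,z)|\le\delta(y,z).
\]
Thus $\delta$ is a pseudo-distance. Let $(Y,\sfd_Y)$ be the quotient metric space, which is separable, and let $\pi:X\to Y$ be the projection. By the definition of $\delta$, the map $\Phi=(\phi,\pi)$ embeds $X$ isometrically in $\R\times Y$.

If $G$ is $1$-Lipschitz on $Y$ and $\epsilon\in\R$, it follows that $\phi+\epsilon\,G\circ\pi$ is $\sqrt{1+\epsilon^2}$-Lipschitz. Hence $2\epsilon\,\nabla\phi\cdot\nabla(G\circ\pi)\le\epsilon^2$, which proves \eqref{eq:G}.

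\medskip
\textbf{Step 4.} \emph{The measure splits, and $\Phi$ is onto.}

The measure $\nu=\Phi_\sharp(e^{-k\phi}\mm)$ is finite on bounded sets. For $\psi\in C_c^\infty(\R)$ and $G\in\Lipbs(Y)$, test \eqref{eq:phi} with $v=e^{-k\phi}\psi(\phi)\,G\circ\pi\in\Lipbs(X)$. By \eqref{eq:G}, the result is
\[
\int_{\R\times Y}\psi'(s)G(y)\dd\nu(s,y)=0.
\]
So $\int\psi(s+a)G(y)\dd\nu$ does not depend on $a$. These integrals determine $\nu$, which is therefore invariant under translations in $s$. Hence $\nu=\mathrm ds\otimes\mm_Y$, where $\mm_Y(E)=\nu([0,1]\times E)$.

Since $X$ is complete and $\mm$ has full support, the support of $\nu$ is $\Phi(X)$. This set is thus translation invariant, and it projects onto $Y$. So $\Phi(X)=\R\times Y$. In particular, $Y$ is complete and $\mm_Y$ has full support.

\medskip
\textbf{Step 5.} \emph{$Y$ is an $\rcd$ space.}

Identify $X$ with $\R\times Y$. Choose a bounded open interval $I$ for which $\lambda=\chi_Ie^{ks}\dd s$ is a probability measure.

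Given $\mu_0,\mu_1\in\mathcal P_2(Y)$, join $\lambda\otimes\mu_0$ to $\lambda\otimes\mu_1$ by a geodesic $(\sigma_t)$ given by the $\cd$ condition. We have $W_2(\sigma_0,\sigma_1)=W_2(\mu_0,\mu_1)$, so an optimal coupling does not move the $\R$-coordinate, and neither do the geodesics of $X$ carrying $(\sigma_t)$. Thus $\sigma_t$ is concentrated on $I\times Y$, and $\mu_t=\pi_\sharp\sigma_t$ is a geodesic. By Jensen's inequality,
\[
\Ent_{\mm_Y}(\mu_t)\le\Ent_\mm(\sigma_t)\le(1-t)\Ent_{\mm_Y}(\mu_0)+t\Ent_{\mm_Y}(\mu_1).
\]

To see that $W^{1,2}(Y)$ is a Hilbert space, fix $\psi\in C_c^\infty(\R)$ equal to $1$ on $I$, and put $\tilde u(s,y)=\psi(s)u(y)$. It is enough to show that $u\in W^{1,2}(Y)$ implies $\tilde u\in W^{1,2}(X)$ and
\begin{equation}\label{eq:energy}
\int_Y|\nabla u|^2\dd\mm_Y=\int_{I\times Y}|\nabla\tilde u|^2\dd\mm,
\end{equation}
since the right side is quadratic in $u$. If $(u_n)$ is optimal for $u$, then $\lip\tilde u_n$ is bounded in $L^2(X)$ and equals $(\lip u_n)\circ\pi$ on $I\times Y$. This gives $\tilde u\in W^{1,2}(X)$ and the inequality $\ge$ in \eqref{eq:energy}. Conversely, let $(f_n)$ be optimal for $\tilde u$. By Fubini's theorem there is a subsequence along which, for a.e.\ $s\in I$, we have $f_n(s,\cdot)\to u$ and $(\lip f_n)(s,\cdot)\to|\nabla\tilde u|(s,\cdot)$ in $L^2(Y)$. Restriction to a slice does not increase the local Lipschitz constant, so $|\nabla u|\le|\nabla\tilde u|(s,\cdot)$ for these $s$. Integration gives the inequality $\le$.
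\end{proof}

\subsection{The equality case}

It remains to construct $\phi$ and to identify $\Omega$. We first write the isoperimetric inequality for functions, and show that a single $1$-Lipschitz potential certifies it. The potential associated with $H_1\chi_\Omega$ will then satisfy \eqref{eq:phi}, by a first variation.

\begin{lemma}\label{lem:dual}
Suppose that $h>0$, and let $f\in\cA$.
\begin{enumerate}
\item[(a)] We have $h\int|f|\le\int|\nabla f|$.
\item[(b)] If $0\le f\le1$, there is a $1$-Lipschitz function $\phi$ with $h\int f\le-\int\nabla\phi\cdot\nabla f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $0\le g\in\Lipbs(X)$ and $g_s(x)=\sup_{B_s(x)}g$. Then $\{g_s>a\}=\{g>a\}^s$, so \eqref{eq:growth} gives $\int g_s\ge e^{hs}\int g$. For $s\le1$ the quotients $(g_s-g)/s$ are uniformly bounded and supported in a fixed ball, and their upper limit as $s\to0$ is at most $\lip g$. By Fatou's lemma, $h\int g\le\int\lip g$. Take $g=\eta_R|f_n|$ with $(f_n)$ optimal for $f$. Letting $n\to\infty$, we get
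\[
h\int\eta_R|f|\le\int\eta_R|\nabla f|+\frac1R\int|f|.
\]
Now let $R\to\infty$.

(b) Let $\kappa(f)$ be the supremum of $-\int\nabla u\cdot\nabla f$ over all $1$-Lipschitz $u$. It is attained by (B), since $|\nabla f|\in L^1$ and we may normalize $u(o)=0$. We must show that $\kappa(f)\ge h\int f$. As $|\kappa(f)-\kappa(g)|\le\int|\nabla(f-g)|$, we may replace $f$ by $\eta_Rf$ and assume that $f$ has bounded support. We may also assume that $M:=\int f>0$.

Put $f_t=H_tf$. Let $u_n$ be the truncations of $\sfd_o$, with $L=1$. Each $H_su_n$ is $1$-Lipschitz, so \eqref{eq:heat}, with the two functions exchanged, gives $\int u_n(f_t-f)\le t\kappa(f)$. By monotone convergence,
\begin{equation}\label{eq:drift}
\int\sfd_o\,f_t\le\int\sfd_o\,f+t\kappa(f).
\end{equation}
Lemma \ref{lem:r} and the chain rule give $t|\nabla f_t|^2/f_t\le-f_t\ln f_t$. Let $a>h$, so that $\int e^{-a\sfd_o}<\infty$ by the definition of $h$. Using (a), the Cauchy--Schwarz inequality and the elementary bound $-z\ln z\le zb+e^{-b}$, we obtain
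\[
th^2M\le\frac tM\Big(\int|\nabla f_t|\Big)^2\le t\int\frac{|\nabla f_t|^2}{f_t}\le-\int f_t\ln f_t\le a\int\sfd_o\,f_t+\int e^{-a\sfd_o}.
\]
Insert \eqref{eq:drift}, divide by $t$ and let $t\to\infty$. This gives $h^2M\le a\kappa(f)$, and we conclude by letting $a\downarrow h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
By Theorem \ref{th:A}, either hypothesis means that $\mm^+(\Omega)=h\,\mm(\Omega)$. For $t>0$ put $\rho_t=H_t\chi_\Omega$. This is a Lipschitz function with $0\le\rho_t\le1$ and $\int\rho_t=\mm(\Omega)$.

\medskip
\textbf{Step 1.} \emph{We have $\rho_t\in\cA$, $|\nabla\rho_1|>0$, and}
\begin{equation}\label{eq:extremal}
\int|\nabla\rho_t|=h\int\rho_t\qquad\text{for all }t>0.
\end{equation}

The functions $f_\epsilon=(1-\sfd(\cdot,\Omega)/\epsilon)^+$ satisfy $|\nabla f_\epsilon|\le\epsilon^{-1}\chi_{\Omega^\epsilon\setminus\Omega}$, by locality. Along a sequence $\epsilon\to0$ realizing $\mm^+(\Omega)<\infty$, they belong to $\cA$ and tend to $\chi_\Omega$ in $L^2$. Hence $H_tf_\epsilon\to\rho_t$ in $W^{1,2}$. By Fatou's lemma and \eqref{eq:BE},
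\[
\int|\nabla\rho_t|\le\liminf\int|\nabla f_\epsilon|\le\mm^+(\Omega)=h\int\rho_t.
\]
So $\rho_t\in\cA$, and Lemma \ref{lem:dual}(a) gives \eqref{eq:extremal}. The two sides of $|\nabla\rho_1|\le H_{1/2}|\nabla\rho_{1/2}|$ now have the same integral $h\,\mm(\Omega)>0$, so they coincide. The right side is positive by Lemma \ref{lem:r}, applied to a multiple of $|\nabla\rho_{1/2}|$.

\medskip
\textbf{Step 2.} \emph{The space splits.}

Let $\phi$ be given by Lemma \ref{lem:dual}(b) for $f=\rho_1$. By \eqref{eq:extremal}, $\int|\nabla\rho_1|\le-\int\nabla\phi\cdot\nabla\rho_1$. This forces equality a.e.\ in
\[
-\nabla\phi\cdot\nabla\rho_1\le|\nabla\phi||\nabla\rho_1|\le|\nabla\rho_1|.
\]
Thus $|\nabla\phi|=1$ and $\nabla\rho_1=-|\nabla\rho_1|\nabla\phi$, meaning that both sides have the same product with every gradient.

Let $v\in\cA$. By Lemma \ref{lem:dual}(a) and \eqref{eq:extremal}, the function
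\[
\epsilon\mapsto\int|\nabla(\rho_1+\epsilon v)|-h\int(\rho_1+\epsilon v)
\]
has a minimum at $0$. We may differentiate under the integral sign there, because $|\nabla\rho_1|>0$ and the difference quotients are dominated by $|\nabla v|$. This gives
\[
h\int v=\int\frac{\nabla\rho_1\cdot\nabla v}{|\nabla\rho_1|}=-\int\nabla\phi\cdot\nabla v.
\]
So \eqref{eq:phi} holds with $k=h$. Proposition \ref{prop:split} identifies $X$ with $(\R,|\cdot|,e^{hs}\dd s)\times Y$, where $Y$ is $\rcd$ and $\phi(s,y)=s$.

\medskip
\textbf{Step 3.} \emph{$\Omega$ is a half-space.}

Taking $v=\rho_t$ in \eqref{eq:phi} and using \eqref{eq:extremal}, we get $-\int\nabla\phi\cdot\nabla\rho_t=\int|\nabla\rho_t|$. As before, $\nabla\rho_t=-|\nabla\rho_t|\nabla\phi$, now for every $t>0$.

Let $L>0$ be a Lipschitz constant of $\rho_t$. Fix $y,y'\in Y$ and put $G=\sfd_Y(y,\cdot)$. By \eqref{eq:G}, $\nabla\rho_t\cdot\nabla(G\circ\pi)=0$. Lemma \ref{lem:orth}, applied to $\rho_t/L$ and $G\circ\pi$, gives
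\[
L^{-2}|\rho_t(s,y)-\rho_t(s,y')|^2+\sfd_Y(y,y')^2\le\sfd_Y(y,y')^2 .
\]
Hence $\rho_t$ depends only on $s$. It is non-increasing in $s$, because $|\nabla(\rho_t+L\phi)|=L-|\nabla\rho_t|\le L$, so that $\rho_t+L\phi$ is $L$-Lipschitz by (A).

Since $\rho_t\to\chi_\Omega$ a.e.\ along a sequence $t\to0$, the function $\chi_\Omega$ also agrees a.e.\ with a non-increasing function of $s$. As $0<\mm(\Omega)<\infty=\mm(X)$, there is $c\in\R$ such that $\Omega=(-\infty,c]\times Y$ up to a negligible set. Finally, $\mm(\Omega)=\mm_Y(Y)e^{hc}/h$, which also shows that $\mm_Y(Y)<\infty$.
\end{proof}

\begin{remark}
Proposition \ref{prop:split} allows $k=0$ and does not use local compactness. It therefore also proves, without constructing a flow, the part of Gigli's splitting theorem \cite{G-S} that passes from a harmonic function with unit gradient to an isometric product decomposition.
\end{remark}

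\begin{thebibliography}{99}

\bibitem{ABS} L. Ambrosio, E. Bru\`e, D. Semola, Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces, \emph{Geom. Funct. Anal.} 29 (2019), 949--1001.

\bibitem{AG} L. Ambrosio, N. Gigli, A user's guide to optimal transport, in \emph{Modelling and Optimisation of Flows on Networks}, Lecture Notes in Math. 2062, Springer, 2013.

\bibitem{AGMR} L. Ambrosio, N. Gigli, A. Mondino, T. Rajala, Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure, \emph{Trans. Amer. Math. Soc.} 367 (2015), 4661--4701.

\bibitem{AGS-C} L. Ambrosio, N. Gigli, G. Savar\'e, Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below, \emph{Invent. Math.} 195 (2014), 289--391.

\bibitem{AGS-M} L. Ambrosio, N. Gigli, G. Savar\'e, Metric measure spaces with Riemannian Ricci curvature bounded from below, \emph{Duke Math. J.} 163 (2014), 1405--1490.

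\bibitem{AGS-B} L. Ambrosio, N. Gigli, G. Savar\'e, Bakry--\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds, \emph{Ann. Probab.} 43 (2015), 339--404.

\bibitem{AT} L. Ambrosio, D. Trevisan, Well-posedness of Lagrangian flows and continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014), 1179--1234.

\bibitem{AH} T. Ariyoshi, M. Hino, Small-time asymptotic estimates in local Dirichlet spaces, \emph{Electron. J. Probab.} 10 (2005), 1236--1259.

\bibitem{BK} Z. M. Balogh, A. Krist\'aly, Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature, \emph{Math. Ann.} 385 (2023), 1747--1773.

\bibitem{Brendle} S. Brendle, Sobolev inequalities in manifolds with nonnegative curvature, \emph{Comm. Pure Appl. Math.} 76 (2023), 2192--2218.

\bibitem{Brooks} R. Brooks, A relation between growth and the spectrum of the Laplacian, \emph{Math. Z.} 178 (1981), 501--508.

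\bibitem{CT} G. Carron, D. Tewodrose, A rigidity result for metric measure spaces with Euclidean heat kernel, \emph{J. \'Ec. polytech. Math.} 9 (2022), 101--154.

\bibitem{CM} F. Cavalletti, D. Manini, Rigidities of isoperimetric inequality under nonnegative Ricci curvature, \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1532.

\bibitem{CFL} X. Cheng, Y. Feng, L. Liu, Isoperimetric inequality on Finsler metric measure manifolds with non-negative weighted Ricci curvature, arXiv:2507.08571.

\bibitem{Davies} E. B. Davies, Heat kernel bounds, conservation of probability and the Feller property, \emph{J. Anal. Math.} 58 (1992), 99--119.

\bibitem{G-S} N. Gigli, The splitting theorem in non-smooth context, \emph{Mem. Amer. Math. Soc.} 317 (2026), no. 1609; arXiv:1302.5555.

\bibitem{G-N} N. Gigli, Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below, \emph{Mem. Amer. Math. Soc.} 251 (2018), no. 1196.

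\bibitem{GKKO} N. Gigli, C. Ketterer, K. Kuwada, S. Ohta, Rigidity for the spectral gap on $\mathrm{RCD}(K,\infty)$-spaces, \emph{Amer. J. Math.} 142 (2020), 1559--1594.

\bibitem{Ham} R. S. Hamilton, A matrix Harnack estimate for the heat equation, \emph{Comm. Anal. Geom.} 1 (1993), 113--126.

\bibitem{Han} B.-X. Han, Sharp and rigid isoperimetric inequalities in metric measure spaces with non-negative Ricci curvature, arXiv:2212.11570.

\bibitem{Han2} B.-X. Han, Rigidity of some functional inequalities on RCD spaces, \emph{J. Math. Pures Appl.} 145 (2021), 163--203.

\bibitem{Kai} V. A. Kaimanovich, Brownian motion and harmonic functions on covering manifolds. An entropic approach, \emph{Soviet Math. Dokl.} 33 (1986), 812--816.

\bibitem{Led} F. Ledrappier, Linear drift and entropy for regular covers, \emph{Geom. Funct. Anal.} 20 (2010), 710--725.

\bibitem{Li} H. Li, Dimension-free Harnack inequalities on $\mathrm{RCD}(K,\infty)$ spaces, \emph{J. Theoret. Probab.} 29 (2016), 1280--1297.

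\bibitem{LV} J. Lott, C. Villani, Ricci curvature for metric-measure spaces via optimal transport, \emph{Ann. of Math.} 169 (2009), 903--991.

\bibitem{Sav} G. Savar\'e, Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $\mathrm{RCD}(K,\infty)$ metric measure spaces, \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 1641--1661.

\bibitem{Sturm} K.-T. Sturm, On the geometry of metric measure spaces. I, \emph{Acta Math.} 196 (2006), 65--131.

\bibitem{Var} S. R. S. Varadhan, On the behavior of the fundamental solution of the heat equation with variable coefficients, \emph{Comm. Pure Appl. Math.} 20 (1967), 431--455.

\bibitem{Wang} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, \emph{Probab. Theory Related Fields} 109 (1997), 417--424.

\end{thebibliography}

\end{document}
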